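\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\theo}{\Theta_0}
\newcommand{\Dv}{\mathbf{D}}
\newcommand{\fv}{\mathbf{F}}
\newcommand{\aav}{\mathbf{A}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\Hccc}{H_{\mathrm{c}3}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{asum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

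\title{Superconductivity Survives Longest at the Sharpest Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ginzburg--Landau theory, the field at which a corner of a type-II superconductor becomes normal is determined by the ground state energy $\mu(\alpha)$ of the magnetic Neumann Laplacian in an infinite sector of opening angle $\alpha$. We prove the conjecture that $\mu$ is strictly increasing on the whole interval $(0,\pi]$. As a consequence, in a sample with convex corners the third critical field is determined by the smallest angle, and the corners lose superconductivity in the order of decreasing angle. The proof rests on a new lower bound for $\mu$, which also identifies the order of the binding energy of an almost flat corner.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

A type-II superconducting wire with cross section $\Omega\subset\R^2$, placed in a parallel magnetic field of intensity $h_{\rm ex}$, is described by the minimizers of the Ginzburg--Landau (GL) functional
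\begin{equation}\label{eq:gl}
\mathcal G_\kappa[\psi,\aav]=\int_\Omega\diff\rv\,\Big\{|(\nabla+ih_{\rm ex}\aav)\psi|^2-\kappa^2|\psi|^2+\tfrac12\kappa^2|\psi|^4\Big\}+h_{\rm ex}^2\int_{\R^2}\diff\rv\,|\curl\aav-1|^2 .
\end{equation}
Here $|\psi|^2$ is the relative density of Cooper pairs and $h_{\rm ex}\curl\aav$ is the induced field. We are interested in the regime $\kappa\gg1$, $h_{\rm ex}=b\kappa^2$, and refer to \cite{FH} for background.

For $1<b<\theo^{-1}$, where $\theo\simeq0.59$ is the de Gennes constant, superconductivity is confined to a thin layer along $\partial\Omega$. Correggi and Giacomelli \cite{CG1} showed that corners do not change this picture to leading order, and they later identified the contribution of each corner to the next order \cite{CG2}. For $b>\theo^{-1}$ the situation is the opposite one: the smooth part of the boundary is normal and only the corners matter.

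What happens there is decided by a linear problem. Let $S_\alpha\subset\R^2$ be an infinite sector of opening $\alpha\in(0,2\pi)$ with vertex at the origin, and set
\begin{equation}\label{eq:mu}
\mu(\alpha):=\inf_{u\neq0}\frac{\|\Dv u\|^2_{L^2(S_\alpha)}}{\|u\|^2_{L^2(S_\alpha)}},\qquad \Dv:=\nabla-i\fv,\qquad \fv:=\tfrac12(-x_2,x_1).
\end{equation}
The infimum runs over all $u\in L^2(S_\alpha)$ with $\Dv u\in L^2(S_\alpha)$, and the sign in front of $\fv$ is immaterial by complex conjugation. One has $\mu(\pi)=\theo$. By the results of Bonnaillie-No\"el and Fournais \cite{BF} and of Helffer and Kachmar \cite{HK}, which build on \cite{BD}, a convex corner with $\mu(\alpha)<\theo$ stays superconducting up to $b=\mu(\alpha)^{-1}$.

The expected scenario, as described for instance in \cite{CG1,CGK}, is that superconductivity retreats to sharper and sharper corners as the field grows. In particular the third critical field $\Hccc$, above which the sample is entirely normal, should be fixed by the smallest angle. This scenario rests on two spectral conjectures, supported by finite element computations \cite{BDMV} (see also \cite[Chapter 8]{Ra}):
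\begin{itemize}
\item \emph{binding}: $\mu(\alpha)<\theo$ for all $0<\alpha<\pi$;
\item \emph{monotonicity}: $\mu$ is strictly increasing on $(0,\pi]$.
\end{itemize}
The second implies the first. Binding was proven for the right angle in \cite{Ja,Pa}, for $\alpha\le\pi/2$ in \cite{Bo}, up to $0.595\pi$ in \cite{ELP}, and for $\alpha$ close to $\pi$ in \cite{BFKR}. It was recently settled for all convex angles by Kachmar and Sundqvist \cite{KS}.

Monotonicity has remained open. Binding can be proven with a trial state, because the value $\theo$ to be beaten is known. Monotonicity compares two unknown energies, which may be arbitrarily close. To our knowledge the only general facts available were those of \cite{Bo}: $\alpha\mu(\alpha)$ is nondecreasing, $\mu(\alpha)/\alpha$ is nonincreasing, so that $\mu(\alpha)\ge\theo\alpha/\pi$, and $\mu$ has an asymptotic expansion as $\alpha\to0$, starting with $\alpha/\sqrt3$.

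Our main result is a proof of the monotonicity conjecture.

\begin{teo}[Monotonicity in the opening angle]\label{teo:main}\mbox{}\\
The function $\mu$ is locally Lipschitz and strictly increasing from $(0,\pi]$ onto $(0,\theo]$. More precisely, its one-sided derivatives exist everywhere and there is $c>0$ such that
\begin{equation}\label{eq:main}
\mu'_-(\alpha)\ge\mu'_+(\alpha)\ge c\,(\pi-\alpha)\qquad\text{for all }0<\alpha<\pi .
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
0.021\,(\pi-\alpha)^2\le\theo-\mu(\alpha)\le0.049\,(\pi-\alpha)^2\qquad\text{for }\tfrac34\pi\le\alpha\le\pi .
\end{equation}
\end{teo}

To state the consequences for GL theory we specify the class of samples.

\begin{asum}[Boundary with convex corners]\label{asum}\mbox{}\\
The set $\Omega$ is a bounded, simply connected, smooth curvilinear polygon. It has $J\ge1$ corners $\rv_1,\dots,\rv_J$, with interior angles $\alpha_1,\dots,\alpha_J\in(0,\pi)$.
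\end{asum}

\begin{cor}[Order of the corner transitions]\label{cor}\mbox{}\\
Under Assumption \ref{asum}, as $\kappa\to\infty$,
\begin{equation}\label{eq:hc3}
\Hccc=\frac{\kappa^2}{\mu(\min_j\alpha_j)}\,(1+o(1)).
\end{equation}
Furthermore, there is a continuous, strictly decreasing bijection $\alpha_{\rm c}:(\theo^{-1},\infty)\to(0,\pi)$, independent of $\Omega$, with the following property. Fix $b>\theo^{-1}$, let $(\psi,\aav)$ minimize \eqref{eq:gl} with $h_{\rm ex}=b\kappa^2$, and let $B_j$ be the intersection of $\Omega$ with a small fixed disc centered at $\rv_j$. Then
\begin{align*}
&\lim_{\kappa\to\infty}\kappa^2\int_{B_j}\diff\rv\,|\psi|^4>0, &&\text{if }\alpha_j<\alpha_{\rm c}(b),\\
&\int_{B_j}\diff\rv\,|\psi|^2=\mathcal O(e^{-c\kappa})\ \text{ for some }c>0, &&\text{if }\alpha_j>\alpha_{\rm c}(b).
\end{align*}
\end{cor}

\begin{remark}[Binding energy]\mbox{}\\
We do not use the binding theorem of \cite{KS}, which is recovered from Theorem \ref{teo:main} in a quantitative form. Integrating \eqref{eq:main} gives $\theo-\mu(\alpha)\ge\frac c2(\pi-\alpha)^2$ for every convex angle, and by \eqref{eq:gap} the power is optimal. The question of estimating this gap is raised in \cite{KS}.
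\end{remark}

\begin{remark}[Numerical content of the proof]\mbox{}\\
The proof compares explicit upper and lower bounds, and the constants matter. We use the published enclosures \eqref{eq:encl} of two one-dimensional constants, a few values of the Bessel functions $K_0,K_1$, and the energies of explicit trial states. These energies are finite sums of moments known in closed form, and all the data needed to recompute them are given below. No numerical approximation of a two-dimensional eigenvalue is used.
\end{remark}

The remainder of the paper contains the proofs. We do not discuss non-convex corners, nor the excited eigenvalues of narrow sectors. The latter are also expected to increase with the angle, but our lower bound only concerns the bottom of the spectrum.

\section{Proofs}

We begin with an outline. After collecting some facts on the {\it de Gennes model} (Section \ref{sec:1d}), we reduce the problem to a {\it comparison between different angles} (Section \ref{sec:compare}): by a concavity property, $\mu'_+(\alpha)$ is positive as soon as
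\begin{equation}\label{eq:criterion}
\mu(\alpha)<\frac{2\alpha\beta}{\alpha^2+\beta^2}\,\mu(\beta)\qquad\text{for a single }\beta>\alpha .
\end{equation}
The sign of a derivative is thus obtained from an upper bound at $\alpha$ and a lower bound at a well separated angle $\beta$.

The {\it upper bound} (Section \ref{sec:upper}) comes from trial states, mostly written in {\it boundary coordinates} on one half of the sector (Section \ref{sec:coord}).

The main new ingredient is the {\it lower bound} (Section \ref{sec:lower}). Adding two exact divergences to the energy density, we bound it from below by an effective potential. We then construct the free fields so that this potential is constant. The outcome is a bound on $\mu(\beta)$ by a one-dimensional average, which is an equality for $\beta=\pi$.

\subsection{Analysis of the de Gennes model}\label{sec:1d}

Let $\xi_0=\sqrt{\theo}$ and write $x=t-\xi_0$. We recall \cite[Section 3.2]{FH} that there is a positive function $f$ on $[0,\infty)$, rapidly decaying together with its derivatives, such that
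\begin{equation}\label{eq:dg}
-f''+x^2f=\theo f,\qquad f'(0)=0,\qquad \|f\|_{L^2(\R^+)}=1 .
\end{equation}
We set $m:=f(0)^2$ and $\av{p}:=\int_0^\infty\diff t\,pf^2$. The estimates $|\theo-0.590106125|\le10^{-9}$ and $|f(0)-0.87304|\le5\cdot10^{-5}$ of \cite{BN} imply
\begin{equation}\label{eq:encl}
0.590106\le\theo\le0.590107,\qquad 0.7621\le m\le0.7623 .
\end{equation}

By \eqref{eq:dg} we have $(f^2)'''=4(x^2-\theo)(f^2)'+4xf^2$, and both $(f^2)'$ and $(f^2)''$ vanish at $t=0$. Integrating against $1,x,\dots,x^5$ gives the moments $M_n:=\av{x^n}$:
\begin{equation}\label{eq:moments}
\begin{gathered}
M_1=0,\qquad M_2=\tfrac12\theo,\qquad M_3=\tfrac16m,\qquad M_4=\tfrac38(1+\theo^2-\xi_0m),\\
M_5=\tfrac{11}{15}\theo m,\qquad M_6=\tfrac56(\theo M_4+3M_2-\xi_0^3m).
\end{gathered}
\end{equation}

The lower bound involves the functions $h:=-f'/f$ and $\phi:=h'$. From \eqref{eq:dg},
\begin{equation}\label{eq:phi}
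\phi=h^2-x^2+\theo,\qquad \phi'=2(h\phi-x),\qquad h(0)=\phi(0)=0 .
\end{equation}
Differentiating, we find
\begin{equation}\label{eq:three}
(f^2\phi)'=-2xf^2,\qquad (f^2\phi')'=-2f^2(1-\phi^2),\qquad \big(f^2(h-x\phi)\big)'=2f^2(\theo-\phi).
\end{equation}

\begin{lem}\label{lem:phi}\mbox{}\\
On $[0,\infty)$ one has $0\le\phi<1$ and $\phi'>0$. Moreover $\av{\phi}=\theo$ and $\av{\phi^2}=1-\xi_0m$.
\end{lem}

\begin{proof}
The function $f^2\phi=f'^2-(x^2-\theo)f^2$ vanishes at $0$ and at $\infty$. By \eqref{eq:three} it first increases and then decreases, so $\phi\ge0$.

Next consider $K:=f^2(1-\phi)$, the linear analogue of the cost function of \cite{CR}. We have $K(0)>0$, $K(\infty)=0$ and $K'=2f^2(x-h)$. At a critical point $h=x$, so $\phi=\theo<1$ by \eqref{eq:phi} and $K>0$ there. Hence $K$ has no nonpositive interior minimum, and $\phi<1$ everywhere.

It follows that $f^2\phi'$ is strictly decreasing. It tends to $0$, so $\phi'>0$. Finally we integrate the last two identities in \eqref{eq:three}, using $\phi'(0)=2\xi_0$.
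\end{proof}

\subsection{Comparison between different angles}\label{sec:compare}

The following lemma uses the angular dilation already exploited in \cite{Bo}.

\begin{lem}\label{lem:compare}\mbox{}\\
The quantity $\alpha\mu(\alpha)$ is a concave function of $\alpha^2$. In particular $\mu$ is locally Lipschitz on $(0,2\pi)$ and has one-sided derivatives $\mu'_-\ge\mu'_+$. For $\alpha<\beta$,
\begin{equation}\label{eq:compare}
\mu'_+(\alpha)\ge\frac{\alpha^2+\beta^2}{\alpha(\beta^2-\alpha^2)}\left[\frac{2\alpha\beta}{\alpha^2+\beta^2}\,\mu(\beta)-\mu(\alpha)\right].
\end{equation}
\end{lem}

\begin{proof}
In polar coordinates the map $(r,\theta)\mapsto(\sqrt\alpha\,r,\theta/\alpha)$ sends $S_\alpha$ onto $S_1$. It preserves the one-form $\frac12r^2\diff\theta$ associated with $\fv$, and hence also the area. Therefore
\[
\alpha\mu(\alpha)=\inf_{\|u\|_{L^2(S_1)}=1}\Big\{\alpha^2\|\partial_ru\|^2_{L^2(S_1)}+\big\|\big(r^{-1}\partial_\theta-\tfrac i2r\big)u\big\|^2_{L^2(S_1)}\Big\},
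\]
which is an infimum of affine functions of $\alpha^2$. A concave function lies below its right tangent, so
\[
\beta\mu(\beta)\le\alpha\mu(\alpha)+\frac{\mu(\alpha)+\alpha\mu'_+(\alpha)}{2\alpha}\,(\beta^2-\alpha^2).
\]
This is \eqref{eq:compare}.
\end{proof}

\subsection{Boundary coordinates}\label{sec:coord}

As in \cite{KS}, we build trial states on one half of the sector, in coordinates adapted to one edge and to the bisector, and extend them by reflection and complex conjugation. Throughout, $k:=\cot(\alpha/2)$.

Let $\xi\in\R$ and $\mathcal D:=\partial_\sigma+i(t-\xi)$. We call a function $v\ne0$ on the quadrant $\{\sigma,t>0\}$ {\it admissible} if $v\in H^1$, $tv\in L^2$ and $v(0,\cdot)$ is real. Using the $L^2$ norm and scalar product of the quadrant, we set
\begin{equation}\label{eq:four}
N:=\|v\|^2,\qquad E_1:=\|\mathcal Dv\|^2,\qquad E_2:=\|\partial_tv\|^2,\qquad C:=\operatorname{Re}\,(\mathcal Dv,\partial_tv).
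\end{equation}

\begin{lem}\label{lem:half}\mbox{}\\
If $v$ is admissible, then for all $0<\alpha<\pi$ and $\ell>0$
\begin{equation}\label{eq:half}
N\mu(\alpha)\le\ell^{-2}(1+k^2)E_1+\ell^2E_2-2kC .
\end{equation}
Consequently
\begin{equation}\label{eq:Uv}
\mu(\alpha)\le U_v(\alpha):=\frac{2\sqrt{E_1E_2}-2C\cos(\alpha/2)}{N\sin(\alpha/2)} .
\end{equation}
If $C\ge0$, the function $U_v$ is convex on $(0,\pi)$.
\end{lem}

\begin{proof}
Take $S_\alpha=\{0<\theta<\alpha\}$. The coordinates $\sigma=(x_1-kx_2)/\ell$, $t=\ell x_2$ have unit Jacobian and map the half $\{0<\theta<\alpha/2\}$ onto the quadrant. The bisector becomes $\{\sigma=0\}$.

The one-forms $\frac12r^2\diff\theta$ and $-(t-\xi)\diff\sigma$ have the same differential, and both vanish on vectors tangent to the bisector. Their difference is thus $\diff\chi$, with $\chi=0$ on the bisector. For $u=e^{i\chi}v$ we get
\[
|\Dv u|^2=\ell^{-2}|\mathcal Dv|^2+\big|\ell\,\partial_tv-k\ell^{-1}\mathcal Dv\big|^2 .
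\]
Reflection across the bisector followed by complex conjugation preserves $|u|$ and $|\Dv u|$. Since $u$ is real on the bisector, this extends $u$ to an element of the form domain on $S_\alpha$, and \eqref{eq:half} follows. Optimizing in $\ell$ gives \eqref{eq:Uv}. Finally
\[
\tfrac12NU_v(\alpha)=\frac{\sqrt{E_1E_2}-C}{\sin(\alpha/2)}+C\tan\frac\alpha4 ,
\]
and $C\le\sqrt{E_1E_2}$ by the Cauchy--Schwarz inequality, so both terms are convex.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

We treat small, intermediate and almost flat angles separately. The intermediate range is divided by the nodes $\vartheta_0<\dots<\vartheta_6$ below, which we write in degrees. We let $U$ be the piecewise affine function with values
\begin{equation}\label{eq:nodes}
\begin{array}{c|ccccccc}
\vartheta_j&45^\circ&63^\circ&81^\circ&90^\circ&107^\circ&122^\circ&133^\circ\\ \hline
U(\vartheta_j)&0.3755&0.4485&0.4987&0.5177&0.5468&0.5640&0.5741
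\end{array}
\end{equation}

\begin{pro}[Energy upper bound]\label{pro:upper}\mbox{}\\
One has
\begin{align}
\mu(\alpha)&\le\frac{0.592\,\alpha}{1+4\alpha^2/\pi^2}, &&\text{for }0<\alpha\le\vartheta_0,\label{eq:ub1}\\
\mu(\alpha)&\le U(\alpha), &&\text{for }\vartheta_0\le\alpha\le\vartheta_6,\label{eq:ub2}\\
\mu(\alpha)&\le\theo-0.084\cot^2(\alpha/2), &&\text{for }\vartheta_6\le\alpha<\pi.\label{eq:ub3}
\end{align}
\end{pro}

\begin{proof}
{\it Small angles.} On $\{|\theta|<\alpha/2\}$ we take
\[
u=\exp\Big\{-\frac{r^2}{2\ell^2}+\frac i2r^2\theta-\frac{i\zeta r^4}{\ell^2}\sin\frac{\pi\theta}{\alpha}\Big\},\qquad \ell>0,\ \zeta\in\R .
\]
Its Rayleigh quotient is
\[
\ell^{-2}+\ell^2\Big[\frac{\alpha^2}{12}-\frac{32\alpha}{\pi^2}\,\zeta+3\Big(16+\frac{\pi^2}{\alpha^2}\Big)\zeta^2\Big].
\]
Set $y=\alpha^2/\pi^2\le1/16$. Optimizing in $\zeta$ and $\ell$, and using $1024/\pi^4>10.5$, we obtain
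\[
\mu(\alpha)^2\le\frac{\alpha^2}3\Big(1-\frac{1024}{\pi^4}\frac{y}{1+16y}\Big)\le\frac{\alpha^2}3\,\frac{1+5.5y}{1+16y}.
\]
The inequality $(1+5.5y)(1+4y)^2\le1.05\,(1+16y)$ holds at $y=0$ and at $y=1/16$, hence in between by convexity. Since $\sqrt{0.35}<0.592$, this proves \eqref{eq:ub1}.

\medskip
{\it Intermediate angles.} Given $\gamma,c_1,c_0>0$, set $c_*=\gamma^2-c_1\gamma+c_0$ and let $g$ solve
\begin{equation}\label{eq:g}
g''+c_1g'+c_0g=c_*e^{-\gamma\sigma},\qquad g(0)=g'(0)=0 .
\end{equation}
This function decays exponentially. We multiply \eqref{eq:g} by $e^{-\gamma\sigma}$, $g'$, $g$ and $g''$ in turn and integrate by parts. This shows that the Gram matrix of $(e^{-\gamma\sigma},g,g',g'')$ in $L^2(\R^+,2\gamma\,\diff\sigma)$ is
\begin{equation}\label{eq:gram}
\begin{pmatrix}
1&a&\gamma a&\gamma^2a\\
a&\frac{c_1+\gamma}{\gamma c_0}\,d&0&-d\\
\gamma a&0&d&0\\
\gamma^2a&-d&0&(c_0+\gamma c_1)d
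\end{pmatrix},
\qquad a=\frac{c_*}{\gamma^2+c_1\gamma+c_0},\quad d=\frac{\gamma c_*a}{c_1}.
\end{equation}
Our trial states are
\begin{equation}\label{eq:trial}
v(\sigma,t)=\Big(\frac{4\gamma}{\sqrt\pi}\Big)^{1/2}\Big[e^{-\gamma\sigma}p_0(t)+g(\sigma)p_1(t)+g'(\sigma)p_2(t)\Big]e^{-t^2/2},
\end{equation}
where $p_0,p_1,p_2$ are cubic polynomials and $p_0$ is real. They are admissible because $g(0)=g'(0)=0$. On the interval $[\vartheta_{j-1},\vartheta_j]$ we use the state $v_j$ specified by row $j$ of Tables \ref{tab:poly} and \ref{tab:energy}.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c|c|c}
$j$&$p_0$&$\operatorname{Re}p_1$&$\operatorname{Im}p_1$&$\operatorname{Re}p_2$&$\operatorname{Im}p_2$\\ \hline
1&$100,-22,69,-22$&$93,18,-145,44$&$138,-307,158,-20$&$24,54,-62,9$&$45,-35,-38,18$\\
2&$100,-24,80,-28$&$73,1,-109,34$&$80,-224,120,-12$&$11,53,-59,9$&$31,-39,-23,14$\\
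3&$100,-9,70,-31$&$58,-13,-93,36$&$51,-185,112,-11$&$12,37,-59,13$&$32,-74,11,10$\\
4&$100,-14,78,-33$&$36,-3,-78,29$&$36,-131,75,-5$&$6,29,-41,8$&$20,-41,-3,9$\\
5&$100,-8,57,-22$&$18,2,-43,14$&$25,-86,43,1$&$7,9,-17,1$&$20,-51,15,3$\\
6&$100,-13,50,-2$&$8,9,-21,-1$&$12,-42,-5,13$&$2,10,-3,-6$&$16,-36,5,3$
\end{tabular}
\medskip
\caption{Exact coefficients of $1,t,t^2,t^3$, multiplied by $100$.}\label{tab:poly}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|cccc|cccc|cc}
$j$&$\xi$&$\gamma$&$c_1$&$c_0$&$N$&$E_1$&$E_2$&$C$&$U_{v_j}(\vartheta_{j-1})\le$&$U_{v_j}(\vartheta_j)\le$\\ \hline
1&0.90&0.70&2.8&3.2&1.89326&0.83852&1.85867&1.20414&0.3755&0.4485\\
2&0.75&0.50&3.0&3.3&1.74904&0.55268&1.56758&0.85185&0.4477&0.4985\\
3&0.65&0.36&3.7&3.4&1.60903&0.39607&1.33968&0.61540&0.4987&0.5157\\
4&0.65&0.28&3.2&3.3&1.47586&0.33194&1.12605&0.48271&0.5177&0.5468\\
5&0.65&0.22&3.3&3.0&1.34870&0.29897&0.80860&0.32867&0.5466&0.5637\\
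6&0.75&0.20&4.0&3.64&1.44478&0.43546&0.55423&0.27851&0.5640&0.5741
\end{tabular}
\medskip
\caption{Exact parameters, the integrals \eqref{eq:four} to within $3\cdot10^{-5}$, and the resulting bounds, which allow for this error.}\label{tab:energy}
\end{table}

The functions $v$, $\mathcal Dv$ and $\partial_tv$ are combinations of $e^{-\gamma\sigma},g,g',g''$, whose coefficients are polynomials of degree at most four times $e^{-t^2/2}$. The integrals \eqref{eq:four} are therefore given exactly by \eqref{eq:gram} and
\[
\frac2{\sqrt\pi}\int_0^\infty\diff t\,t^ne^{-t^2}=\frac1{\sqrt\pi}\,\Gamma\Big(\frac{n+1}2\Big),\qquad 0\le n\le8 .
\]
Each has the form $r_1+r_2/\sqrt\pi$ with $r_1,r_2$ rational. Their values are listed in Table \ref{tab:energy}, together with the bounds obtained from \eqref{eq:Uv}. We see that $U_{v_j}\le U$ at both ends of $[\vartheta_{j-1},\vartheta_j]$. Since $C>0$, the function $U_{v_j}$ is convex, and \eqref{eq:ub2} follows.

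\medskip
{\it Almost flat angles.} Here $0<k<0.435$. We take $\xi=\xi_0$ and $\gamma=0.4k$, and we now let $g$ solve
\[
g'+\tfrac52g=\tfrac52e^{-\gamma\sigma},\qquad g(0)=0 .
\]
With $a=(1+0.16k)^{-1}$, the scalar products in $L^2(\R^+,2\gamma\,\diff\sigma)$ are
\[
(e^{-\gamma\sigma},g)=(g,g)=a,\qquad(e^{-\gamma\sigma},g')=\gamma a,\qquad(g,g')=0,\qquad(g',g')=ka .
\]
We use the admissible state
\[
v=\sqrt{2\gamma}\,\big[e^{-\gamma\sigma}+g(\sigma)q(x)\big]f(t),\qquad q=-0.4k^2x+ikp,\qquad p=0.36(x^2-M_2)-0.27x .
\]
Set $X:=\|xv\|^2=M_2+a\av{x^2(2\operatorname{Re}q+|q|^2)}$. Using $M_1=0$, and integrating by parts with \eqref{eq:dg} in $E_2$, we find
\begin{align*}
N&=1+a\av{|q|^2},& E_1&=\gamma^2+ka\av{|q|^2}+4\gamma ka\av{xp}+X,\\
E_2&=\theo N-X+a\av{|q'|^2},& C&=\tfrac12\gamma m+a\big(0.4\gamma k^2+k\av{xp'}-0.144k^3M_3\big).
\end{align*}
Inserting this in \eqref{eq:half} with $\ell=1$ gives
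\begin{multline}\label{eq:flat}
\frac{N\,(\mu(\alpha)-\theo)}{ak^2}\le(1+0.16k)\big[0.16(1+k^2)+M_2-0.4m\big]+1.6(1+k^2)\av{xp}-2\av{xp'}+\av{p'^2}\\
+k^2\big[\av{x^2p^2}-0.16-0.512M_3\big]+0.16k^4M_4+k(1+k^2)\big[\av{p^2}+0.16k^2M_2\big].
\end{multline}
By \eqref{eq:encl} and \eqref{eq:moments} we have, to within $2\cdot10^{-5}$,
\[
\av{xp}=-0.03393,\quad\av{xp'}=0.21244,\quad\av{p'^2}=0.22586,\quad\av{p^2}=0.02260,\quad\av{x^2p^2}=0.02198 .
\]
Rounding each coefficient in the unfavorable direction, we deduce from \eqref{eq:flat} that
\[
\frac{\theo-\mu(\alpha)}{k^2}\ge\frac{0.103-0.047k+0.097k^2-0.096k^3-0.046k^4-0.048k^5}{1+0.16k+0.023k^2+0.048k^4}.
\]
The derivative of the numerator is at most $-0.047+0.194k-0.288k^2<0$, and the denominator is increasing. At $k=0.435$ the numerator exceeds $0.0906$ and the denominator is less than $1.076$. The quotient is thus larger than $0.084$ on the whole range, which proves \eqref{eq:ub3}.
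\end{proof}

\subsection{Lower bound and completion of the proof}\label{sec:lower}

Let $0<\beta\le\pi$ and $s:=\sin(\beta/2)$. We define
\begin{equation}\label{eq:L}
L_1(\beta):=\theo\,\frac{\tanh(0.87s)}{\tanh(0.87)},\qquad
L_2(\beta):=s\left(\int_0^\infty\diff y\,\sqrt{1+s^2y^2}\,e^{-y^2/2}\right)^{-1}.
\end{equation}
The substitution $sy=\sinh\tau$ expresses $L_2$ through modified Bessel functions:
\begin{equation}\label{eq:bessel}
L_2(\beta)=\frac{e^{-w}}{w\,\big(K_0(w)+K_1(w)\big)},\qquad w=\frac1{4s^2}.
\end{equation}

\begin{pro}[Energy lower bound]\label{pro:lower}\mbox{}\\
For all $0<\beta\le\pi$,
\begin{equation}\label{eq:lower}
\mu(\beta)\ge\big\langle\tanh(s\artanh\phi)\big\rangle\ge L_1(\beta)\qquad\text{and}\qquad\mu(\beta)\ge L_2(\beta).
\end{equation}
\end{pro}

The proof uses two lemmas. The first combines the integration by parts of the current, used for surface superconductivity by Correggi and Rougerie \cite{CR} and then in \cite{CG1}, with the classical vector field method for lower bounds on ground state energies.

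\begin{lem}\label{lem:potential}\mbox{}\\
Let $\omega:\overline{S_\beta}\to\R$ and $\yv:\overline{S_\beta}\to\R^2$ be locally Lipschitz and vanish on $\partial S_\beta$. Then for every $u\in C_c^\infty(\overline{S_\beta})$
\[
\int_{S_\beta}\diff\rv\,|\Dv u|^2\ge\int_{S_\beta}\diff\rv\,W|u|^2,\qquad W:=\sin\omega+\cos\omega\,\dive\yv-|\yv|^2-\tfrac14|\nabla\omega|^2 .
\]
\end{lem}

\begin{proof}
Let $\rho=|u|^2$ and $\jv=\operatorname{Im}(\bar u\,\Dv u)$. Since $[D_1,D_2]=-i$, we have
\[
\curl\jv=2\operatorname{Im}\big(\overline{D_1u}\,D_2u\big)-\rho .
\]
By the boundary conditions, the function
\[
\mathcal E:=|\Dv u|^2-\curl(\sin\omega\,\jv)+\dive(\rho\cos\omega\,\yv)
\]
has the same integral as $|\Dv u|^2$. It suffices to show that $\mathcal E\ge W\rho$ almost everywhere.

Where $u=0$, we have $\mathcal E=|\Dv u|^2-2\sin\omega\operatorname{Im}(\overline{D_1u}D_2u)\ge0$. Elsewhere we write $D_ju=(-a_j+iv_j)u$ with $a_j,v_j$ real, so that
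\[
\frac{\mathcal E}\rho=|\mathbf a|^2+|\mathbf v|^2+\sin\omega\,(1-2v_1a_2+2v_2a_1)+\cos\omega\,(v_1\partial_2\omega-v_2\partial_1\omega-2\yv\cdot\mathbf a)+\dive(\cos\omega\,\yv).
\]
Completing the squares, first in $\mathbf v$ and then in $\mathbf a$, we get
\begin{multline*}
\frac{\mathcal E}\rho-W=\big(v_1-a_2\sin\omega+\tfrac12\cos\omega\,\partial_2\omega\big)^2+\big(v_2+a_1\sin\omega-\tfrac12\cos\omega\,\partial_1\omega\big)^2\\
+\sum_{j=1}^2\big(a_j\cos\omega-y_j+\tfrac12\sin\omega\,\partial_j\omega\big)^2\ge0 .
\end{multline*}
This proves the lemma.
\end{proof}

Lemma \ref{lem:potential} only gives $\mu(\beta)\ge\operatorname{ess\,inf}W$, so we look for fields for which $W$ is constant. We take $\yv$ parallel to the bisector, which keeps it continuous where the boundary layers of the two edges meet.

\begin{lem}\label{lem:average}\mbox{}\\
Let $n,z,Y_0,P_0$ be smooth functions of $\tau\in[0,\infty)$, with $n$ integrable. Assume that $n,z',P_0>0$, that $z(0)=Y_0(0)=0$, and that
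\begin{equation}\label{eq:hyp1}
Y_0'=P_0z',\qquad G'=n\,(P_0^2-Y_0^2),\qquad\text{where }G:=nY_0P_0/z' .
\end{equation}
Assume also that, as $\tau\to\infty$,
\begin{equation}\label{eq:hyp2}
G\to0,\qquad\limsup\,(P_0^2-Y_0^2)<0,\qquad P_0\cosh(sz)=\mathcal O(z').
\end{equation}
Then
\[
\mu(\beta)\ge\lambda:=\frac{\int_0^\infty\diff\tau\,n\tanh(sz)}{\int_0^\infty\diff\tau\,n}.
\]
\end{lem}

\begin{proof}
Set
\[
H(\tau):=\int_0^\tau n\,\big(\lambda-\tanh(sz)\big),\qquad R:=H/G .
\]
The function $\lambda-\tanh(sz)$ is strictly decreasing and has zero mean with respect to $n$, so $H>0$ on $(0,\infty)$. Also $G>0$ there, because $Y_0'>0$. Both $H$ and $G$ have a simple zero at $\tau=0$. Hence $R$ is smooth and positive on $[0,\infty)$. For large $\tau$ we have $H\le\int_\tau^\infty n$ and, by \eqref{eq:hyp2}, $G\ge c\int_\tau^\infty n$. Thus $R$ is bounded.

Now define
\[
Y:=\sqrt R\,Y_0,\qquad P:=\sqrt R\,P_0,\qquad\omega:=\arcsin\tanh(sz),\qquad T(\tau):=\int_0^\tau\frac{\omega'}{2P}.
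\]
Note that $\omega'=sz'\cos\omega=sz'/\cosh(sz)$. By \eqref{eq:hyp2} and the bound on $R$, the derivative $T'$ is bounded below by a positive constant. So $T$ is a diffeomorphism of $[0,\infty)$, and we may regard $\tau$ as a locally Lipschitz function on $\overline{S_\beta}$ through
\[
T(\tau)=\dist(\rv,\partial S_\beta).
\]

Let $\mathbf e$ be the unit vector along the bisector, pointing into the sector. Since $S_\beta$ is convex, the distance from the boundary is affine on each half of the sector. Its gradient has length one, and its derivative along $\mathbf e$ equals $s$. We apply Lemma \ref{lem:potential} to $\omega(\tau)$ and $\yv=Y(\tau)\mathbf e$, which vanish on the boundary. Away from the bisector,
\[
|\nabla\omega|=2P,\qquad\cos\omega\,\dive\yv=\frac{s\cos\omega\,Y'}{T'}=\frac{2PY'}{z'}=2RP_0^2+\frac{R'Y_0P_0}{z'} .
\]
Therefore, by \eqref{eq:hyp1},
\[
W=\tanh(sz)+R\,(P_0^2-Y_0^2)+\frac{R'G}{n}=\tanh(sz)+\frac{(RG)'}{n}=\lambda .
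\]
The claim follows because $C_c^\infty(\overline{S_\beta})$ is dense in the form domain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lower}]
We first apply Lemma \ref{lem:average} with $\tau=t$ and
\[
n=f^2,\qquad z=\artanh\phi,\qquad Y_0=\frac{h-x\phi}{\sqrt{1-\phi^2}},\qquad P_0=\frac{h\phi-x}{\sqrt{1-\phi^2}}=\frac{\phi'}{2\sqrt{1-\phi^2}} .
\]
By Lemma \ref{lem:phi} these functions are smooth and $z',P_0>0$. Writing $Y_0=h\cosh z-x\sinh z$ and $P_0=h\sinh z-x\cosh z$, and using $h'=\tanh z$, we get
\[
Y_0'=P_0z',\qquad P_0^2-Y_0^2=x^2-h^2=\theo-\phi .
\]
Moreover $P_0\cosh z=z'/2$, so that $G=\frac12f^2(h-x\phi)$. Hence \eqref{eq:hyp1} follows from \eqref{eq:three}. The conditions \eqref{eq:hyp2} hold as well, the second because $\phi$ is strictly increasing with mean $\theo$. We conclude that
\[
\mu(\beta)\ge\av{\Psi(\phi)},\qquad\Psi(y):=\tanh(s\artanh y).
\]

On $[0,1)$ one computes
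\[
\Psi'=s\,\frac{1-\Psi^2}{1-y^2},\qquad\Psi''=2\Psi'\,\frac{y-s\Psi}{1-y^2}\ge0,\qquad\Psi'''=2\Psi'\,\frac{3(y-s\Psi)^2+1-s^2}{(1-y^2)^2}\ge0 .
\]
Thus $\Psi(y)/y=\int_0^1\diff r\,\Psi'(ry)$ is nondecreasing and convex. By Lemma \ref{lem:phi}, the measure $\theo^{-1}\phi f^2\diff t$ is a probability measure, and the mean of $\phi$ with respect to it is
\[
\frac{1-\xi_0m}{\theo}>0.702>\tanh(0.87).
\]
Jensen's inequality then gives $\av{\Psi(\phi)}\ge L_1(\beta)$.

For the last bound we choose
\[
n=\cosh^2\tau\,\exp\Big(-\frac{\sinh^2\tau}{2s^2}\Big),\qquad z=\frac\tau s,\qquad Y_0=\tanh\tau,\qquad P_0=\frac s{\cosh^2\tau}.
\]
Then $G=s^2\tanh\tau\,\exp(-\sinh^2\tau/2s^2)$, and \eqref{eq:hyp1}, \eqref{eq:hyp2} are immediate. The substitution $sy=\sinh\tau$ gives $\int n\tanh\tau=s^2$ and $\int n=s^2/L_2(\beta)$. Hence $\lambda=L_2(\beta)$.
\end{proof}

We can now combine the two bounds.

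\begin{proof}[Proof of Theorem \ref{teo:main}]
For $i=1,2$ we set
\[
\Lambda_i(\alpha):=\max_{\alpha\le\beta\le\pi}\frac{2\alpha\beta}{\alpha^2+\beta^2}\,L_i(\beta).
\]
If $\Lambda_i(\alpha)>\mu(\alpha)$, the maximum is not attained at $\beta=\alpha$, because $L_i\le\mu$. In that case \eqref{eq:compare} and \eqref{eq:lower} give
\begin{equation}\label{eq:der}
\mu'_+(\alpha)\ge\frac{\Lambda_i(\alpha)-\mu(\alpha)}\alpha .
\end{equation}
Evaluating \eqref{eq:L} and \eqref{eq:bessel} at one angle $\beta_j$ for each node, we obtain the following lower bounds:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
\vartheta_j&45^\circ&63^\circ&81^\circ&90^\circ&107^\circ&122^\circ&133^\circ\\
\beta_j&90^\circ&105^\circ&120^\circ&128^\circ&140^\circ&150^\circ&156^\circ\\
i&2&2&2&2&2&1\text{ and }2&1\\ \hline
L_i(\beta_j)\ge&0.4700&0.5091&0.5394&0.5522&0.5676&0.5771&0.58186\\
\Lambda_i(\vartheta_j)\ge&0.3760&0.4492&0.5002&0.5196&0.5476&0.5649&0.5745
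\end{array}
\end{equation}
We denote the numbers in the last row by $\lambda_0,\dots,\lambda_6$.

\medskip
{\it Small angles.} For $\alpha\le\vartheta_0$, the choice $\beta=\pi/2$ gives
\[
\Lambda_2(\alpha)\ge\frac{4\cdot0.47}{\pi}\,\frac{\alpha}{1+4\alpha^2/\pi^2}\ge\frac{0.598\,\alpha}{1+4\alpha^2/\pi^2}.
\]
By \eqref{eq:ub1} and \eqref{eq:der}, $\mu'_+\ge0.004$ on this range.

\medskip
{\it Intermediate angles.} We claim that $\log\Lambda_i$ is a concave function of $\log\alpha$. First, $\log L_i$ is increasing and concave in $\log s$. For $L_1$ this holds because $2y/\sinh(2y)$ is positive and decreasing. For $L_2$ it holds because
\[
\frac1{L_2}=\int_0^\infty\diff y\,\sqrt{s^{-2}+y^2}\,e^{-y^2/2}
\]
is an integral of decreasing, log-convex functions of $\log s$. Next, $\log s$ is concave in $\log\beta$, since $y\cot y$ is decreasing. Finally, $2\alpha\beta/(\alpha^2+\beta^2)=1/\cosh\log(\beta/\alpha)$. So $\log\Lambda_i$ is the partial maximum, over a convex set, of a jointly concave function of $(\log\alpha,\log\beta)$. This proves the claim.

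Take $i=2$ for $1\le j\le5$ and $i=1$ for $j=6$. By the claim, on $[\vartheta_{j-1},\vartheta_j]$ the function $\Lambda_i$ lies above the power law $A\alpha^\eta$ with endpoint values $\lambda_{j-1},\lambda_j$. The numbers $\lambda_j$ increase and the ratios $\lambda_j/\vartheta_j$ decrease, so $0<\eta<1$. The power law is therefore concave and lies above its chord. Comparing \eqref{eq:table} with \eqref{eq:nodes}, we see that $\lambda_j-U(\vartheta_j)\ge4\cdot10^{-4}$ for every $j$. By \eqref{eq:ub2},
\[
\Lambda_i-\mu\ge\Lambda_i-U\ge4\cdot10^{-4}\qquad\text{on }[\vartheta_{j-1},\vartheta_j].
\]
Hence $\mu'_+\ge10^{-4}$ on $[\vartheta_0,\vartheta_6]$, by \eqref{eq:der}.

\medskip
{\it Almost flat angles.} Let $\alpha=\pi-\delta\ge\vartheta_6$, so that $0<\delta<0.821$, and choose $\beta=\pi-\delta/2\ge\beta_6$. The function $L_1$ is concave in $s$ and equals $\theo$ at $s=1$. The value at $\beta_6$ in \eqref{eq:table} thus gives
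\[
\theo-L_1(\beta)\le0.378\,(1-s)\le0.378\,\frac{\delta^2}{32}\le0.01182\,\delta^2 .
\]
Let $\Pi(\delta):=\alpha^2+\beta^2=2\pi^2-3\pi\delta+\frac54\delta^2$. Then
\[
\theo-\frac{2\alpha\beta}{\alpha^2+\beta^2}L_1(\beta)\le\theo-L_1(\beta)+\theo\frac{(\beta-\alpha)^2}{\alpha^2+\beta^2}\le\Big(0.01182+\frac{0.1476}{\Pi(\delta)}\Big)\delta^2 .
\]
On the other hand, \eqref{eq:ub3} and $\tan^2y\ge y^2+\frac23y^4$ yield
\begin{equation}\label{eq:gaplow}
\theo-\mu(\alpha)\ge(0.021+0.0035\,\delta^2)\,\delta^2 .
\end{equation}
Subtracting, we find
\[
\frac{2\alpha\beta}{\alpha^2+\beta^2}\,\mu(\beta)-\mu(\alpha)\ge\frac{\delta^2}{\Pi(\delta)}\Big[(0.00918+0.0035\,\delta^2)\,\Pi(\delta)-0.1476\Big].
\]
On $[0,1]$ the derivative of the bracket is at most $-0.0865+0.1612\,\delta-0.0814\,\delta^2<0$. At $\delta=0.821$ the bracket exceeds $5\cdot10^{-4}$, so it does on the whole range. Since $\beta-\alpha=\delta/2$, inequality \eqref{eq:compare} gives $\mu'_+(\alpha)\ge c\,\delta$.

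\medskip
This completes the proof of \eqref{eq:main}. Being locally Lipschitz, $\mu$ is strictly increasing on $(0,\pi]$. Its range is $(0,\theo]$, by \eqref{eq:ub1} and $\mu(\pi)=\theo$. The first inequality in \eqref{eq:gap} is contained in \eqref{eq:gaplow}. For the second, $L_1(3\pi/4)\ge0.5604$ and the concavity of $L_1$ in $s$ give, for $\alpha\ge3\pi/4$,
\[
\theo-\mu(\alpha)\le\theo-L_1(\alpha)\le0.391\,\big(1-\sin(\alpha/2)\big)\le0.049\,(\pi-\alpha)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{teo:main}, $\mu(\alpha_j)<\theo$ for all $j$. Under this condition and Assumption \ref{asum}, the following facts are known for large $\kappa$. We write $\mu_*:=\min_j\mu(\alpha_j)$.
\begin{enumerate}
\item[(a)] $\Hccc=\mu_*^{-1}\kappa^2(1+o(1))$ \cite[Theorem 1.4]{BF}.
\item[(b)] Let $\mu_*<\nu<\theo$, $b\ge\nu^{-1}$ and $\Sigma_\nu:=\{\rv_j:\mu(\alpha_j)\le\nu\}$. Then $\int_\Omega e^{c\kappa\dist(\rv,\Sigma_\nu)}|\psi|^2$ is bounded for some $c>0$ \cite[Theorem 1.6]{BF}.
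\item[(c)] For fixed $b>\theo^{-1}$, by \cite[Theorem 1.2]{HK} together with the decay in (b),
\[
\lim_{\kappa\to\infty}\kappa^2\int_{B_j}|\psi|^4=-2\inf_u\int_{S_{\alpha_j}}\Big\{|\Dv u|^2-\tfrac1b|u|^2+\tfrac1{2b}|u|^4\Big\}.
\]
\end{enumerate}
Monotonicity gives $\mu_*=\mu(\min_j\alpha_j)$, and \eqref{eq:hc3} follows from (a).

We define $\alpha_{\rm c}(b)$ as the unique solution in $(0,\pi)$ of $\mu(\alpha)=1/b$. If $\alpha_j<\alpha_{\rm c}(b)$, then $\mu(\alpha_j)<1/b$. The infimum in (c) is then negative, as one sees by testing with a small multiple of an almost optimal function in \eqref{eq:mu}.

If $\alpha_j>\alpha_{\rm c}(b)$, then $\mu(\alpha_j)>1/b$. When $\mu_*>1/b$, we have $\psi=0$ for large $\kappa$ by (a). Otherwise we apply (b) with $1/b<\nu<\mu(\alpha_j)$. Since $\rv_j\notin\Sigma_\nu$, the mass of $\psi$ in $B_j$ is exponentially small.
\end{proof}

\end{document}
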